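\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cU}{{\cal U}}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}

\begin{document}

\title{Fundamental group for the duals of general hypersurfaces\footnote{2020 Mathematics Subject Classification 14F35, 14H30, 14J70, 14D05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{cog}, Cogolludo pulls back a conic tangent to three lines by the abelian coverings of Hirano \cite{hirano}, and finds the fundamental group of each resulting curve. One of these curves is the dual of a smooth cubic, whose group is due to Zariski \cite{zar:genusp}. That sextic is an instance of a classical problem, posed in general by Dolgachev and Libgober \cite{dl}: given a smooth variety $X\subset\PP^r$ with dual variety $X^*$, find $\pi_1(\check\PP^r\setminus X^*)$. This is the group that acts by monodromy on the hyperplane sections of $X$. By \cite{zar:hyp}, it is also the group of a general plane section of $X^*$.

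Here we solve the problem for the general hypersurface of any degree and any dimension. Let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$ and let $\one=e_1+\dots+e_r$.

\begin{theorem}\label{main}
Let $X\subset\PP^r$ be a general hypersurface of degree $n$, with $r\ge2$ and $n\ge3$. Then $G=\pi_1(\check\PP^r\setminus X^*)$ is generated by meridians $g_p$, $p\in(\ZZ/n\ZZ)^r$, with the following defining relations, for all $p$, $q$ and $k$:
\begin{enumerate}
\item[\rm(R1)] $g_p\,g_{p+e_k}\cdots g_{p+(n-2)e_k}=g_{p+e_k}\,g_{p+2e_k}\cdots g_{p+(n-1)e_k}$;
\item[\rm(R2)] $g_p$ commutes with $g_q$ if $q-p\notin\{0,1\}^r+\ZZ\one$ modulo $n$;
\item[\rm(R3)] $D_p^{(n)}=1$;
\item[\rm(R4)] $g_p$ commutes with $D_p^{(a)}\,g_{p+a\one}\,(D_p^{(a)})^{-1}$ for $2\le a\le n-2$.
\end{enumerate}
Here $D_p$ is the product, in lexicographic order of $v$, of the $g_{p+v}$ with $v\in\{0\}\times\{0,\dots,n-2\}^{r-1}$, and $D_p^{(a)}=D_pD_{p+\one}\cdots D_{p+(a-1)\one}$.
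\end{theorem}

For $n=3$ and $r=2$, the relations (R2) and (R4) are empty and we recover the presentation of \cite{cog} for Zariski's sextic.

For curves whose degree is large compared with their genus, the answer to the problem is a subgroup of the braid group of the curve, by work of Zariski, Dolgachev--Libgober, Kaneko and Shimada \cite{zar:genusp,dl,kan,shim}. Smooth plane curves of degree $n\ge4$ lie outside that range. L\"onne \cite{lonne} treated the Veronese varieties, that is, the spaces of all smooth hypersurfaces of a given degree. The case $n=3$ of Theorem \ref{main} can also be derived from work of Goto--Kaneko \cite{gk} and Terasoma \cite{ter} on the singular locus of Lauricella's function $F_C$. As far as we know, the theorem is new for every $n\ge4$, even for plane curves. The set $\{0,1\}^r+\ZZ\one$ and the lexicographic products are familiar from the vanishing cycles of Pham \cite{pham} and Hefez--Lazzeri \cite{hl}, on which \cite{lonne} also builds.

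A general plane section of $X^*$ is an irreducible curve of degree $n(n-1)^{r-1}$ with only nodes and cusps. The groups of these curves need arbitrarily many generators, although their Alexander polynomials are almost always trivial.

\begin{theorem}\label{gens}
Let $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[\rm(a)] The least number of meridians that generate $G$ is $(n-1)^r$. Every generating set of $G$ has at least $n-1$ elements.
\item[\rm(b)] The commutator subgroup of $G$ is perfect unless $(n,r)$ is $(3,2)$, $(3,3)$ or $(4,2)$. In these cases the Alexander polynomial is $(t^2-t+1)^3$, $t^2-t+1$ and $t^2-t+1$, respectively.
\end{enumerate}
\end{theorem}

The proof goes through the Fermat hypersurface. Section \ref{sec-con} extends the curves of \cite{cog} to a family of hypersurfaces $\tilde C_{m,n}$, which contains the duals of the Fermat hypersurfaces. Section \ref{sec-group} gives the fundamental group of every $\tilde C_{m,n}$, using Morse theory on a hyperplane arrangement. Section \ref{sec-def} deforms the Fermat hypersurface to a general one and proves Theorem \ref{main}. Section \ref{sec-alex} proves Theorem \ref{gens}.

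\section{Construction of the hypersurfaces $\tilde C_{m,n}$}\label{sec-con}

Fix $m\ge2$, and put $\zeta=e^{2\pi i/m}$ and $I=\{1,\dots,r\}$. Let $R\subset\CC^r$ be the image of the hyperplane $z_1+\dots+z_r=1$ under the map $y_j=z_j^m$. The pre-image of $R$ in the $z$-space consists of the $m^r$ hyperplanes
$$\zeta^{-p_1}z_1+\dots+\zeta^{-p_r}z_r=1 .$$
Together with the coordinate hyperplanes, they form an arrangement $\cA$. A {\em flat} is a non-empty intersection of hyperplanes of $\cA$. The group $\mu_m^r$ acts freely on $\CC^r\setminus\cA$, with quotient $(\CC^*)^r\setminus R$.

Let $\tilde C_{m,n}\subset\PP^r$ be the closure of the pre-image of $R$ under the covering $y_j=c_j^n$. For $r=m=2$ these are the curves of \cite{cog}. We shall use three properties.

\begin{enumerate}
\item[(1)] {\em $\tilde C_{n-1,n}$ is the dual of the Fermat hypersurface $X_0=\{x_0^n=x_1^n+\dots+x_r^n\}$.}

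\pf Let $m=n-1$. The tangent hyperplane at $(1,x_1,\dots,x_r)$ has coordinates $c_j=x_j^m$. Hence $c_j^n=z_j^m$, where $z_j=x_j^n$ and $\sum z_j=1$. Conversely, given such $c$ and $z$ in the torus, take $x_j=z_j/c_j$. \quad$\Box$

\item[(2)] {\em Suppose that a flat of codimension two meets the torus and lies on more than two hyperplanes. Up to the action of $\mu_m^r$, it is given by $\sum_{j\in J}z_j=0$ and $\sum_{j\notin J}z_j=1$, where $J\subsetneq I$ and $|J|\ge2$.}

\pf We may assume that three of the hyperplanes have indices $0$, $p$, $q$. Put $p_0=q_0=0$. There are non-zero $\alpha,\beta,\gamma$ with $\alpha+\beta\zeta^{-p_j}+\gamma\zeta^{-q_j}=0$ for $0\le j\le r$. The equation $|\alpha+\beta u|=|\gamma|$ has at most two solutions with $|u|=1$. So $p$ is constant modulo $m$ on its support $J$, and the claim follows. \quad$\Box$

\item[(3)] {\em Consider the lines that $\cA$ cuts on the coordinate plane of $z_k,z_l$. Off the axes they meet at most two at a time. Up to the action of $\mu_m^r$, the crossing points are the points $x_{a,b}$ given by
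$$z_k=\frac{\sin\beta}{\sin(\alpha+\beta)}\,e^{i\alpha},\qquad z_l=\frac{\sin\alpha}{\sin(\alpha+\beta)}\,e^{-i\beta},\qquad \alpha=\frac{\pi a}m,\quad\beta=\frac{\pi b}m,$$
where $a,b\ge1$ are integers with $a+b\le m-1$.}

\pf Two different solutions of $z_k+z_l=1$ with the same moduli are complex conjugate. They differ by $m$-th roots of unity exactly when their arguments are multiples of $\pi/m$. The moduli are then given by the law of sines. \quad$\Box$
\end{enumerate}

\section{Fundamental group of $\PP^r\setminus\tilde C_{m,n}$}\label{sec-group}

We first study the group
$$\Pi=\pi_1((\CC^*)^r\setminus R).$$
For a convex open set $V$ in the $z$-space, let $\pi(V)$ be the fundamental group of the quotient of $V\setminus\cA$ by the stabilizer of $V$ in $\mu_m^r$. The {\em local group} at a point $x$ is $\pi(W_x)$, where $W_x$ is a small ball centered at $x$.

The chamber $\Omega=\{\sum|z_j|<1\}$ meets only the coordinate hyperplanes. Hence $\pi(\Omega)=\ZZ^r$, with basis the meridians $\ell_j$ of $y_j=0$. We take the base point in the positive real part of $\Omega$. Let $g$ be the meridian of $R$ reached through this positive part, at any point of the simplex $\{z_j>0,\ \sum z_j=1\}$. For $p\in\ZZ^r$ put
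$$\ell^p=\ell_1^{p_1}\cdots\ell_r^{p_r},\qquad g_p=\ell^pg\ell^{-p}.$$
For $J\subset I$, let $\Delta_J$ be the lexicographic product of the $g_p$ with $p\in\{0,\dots,m-1\}^J\subset\ZZ^r$. In particular, $\Delta_\emptyset=g$. Put
$$\ell_J=\prod_{j\in J}\ell_j,\qquad \kappa_J=\Delta_J\,\ell_J^m,\qquad\lambda_J=\Delta_{J'}\,\ell_J,\qquad \lambda=\lambda_I ,$$
where $J'$ is obtained from $J\ne\emptyset$ by removing its least element.

\begin{theorem}\label{pi}
The group $\Pi$ is generated by $g,\ell_1,\dots,\ell_r$, with the following defining relations:
\begin{enumerate}
\item[\rm(A)] the $\ell_j$ commute with each other;
\item[\rm(B)] $\kappa_J$ commutes with $g$ and with $\ell_j$, for $j\in J\subsetneq I$;
\item[\rm(C)] $g_p$ commutes with $g_q$ if $(q_k-p_k,\,q_l-p_l)=(a,-b)$ for some $k\ne l$, where $a,b\ge1$ and $a+b\le m-1$.
\end{enumerate}
\end{theorem}

For $m=2$ a presentation is given in \cite{gk,ter}. For general $m$, generators and some relations appear in \cite{kmot}.

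We begin with the local groups. Let $\Pi_J$ be the analogue of $\Pi$ in the variables $z_j$, $j\in J$. Take $J\subsetneq I$ and a point of the closed simplex at which exactly these variables vanish. Near it, the non-coordinate hyperplanes of $\cA$ are
\begin{equation}\label{front}
t=\sum_{j\in J}\zeta^{-p_j}z_j,\qquad\mbox{where }\ t=1-\sum_{k\notin J}z_k .
\end{equation}
Call the local group $H_J$. It contains elements $g$ and $\ell_j$, $j\in J$, which map to the elements of $\Pi$ with the same names. Let $K_J$ be the kernel of the natural map $H_J\to\ZZ^J$. We use the same symbol for its image in $\Pi$.

\begin{lemma}\label{cone}
Let $J\ne\emptyset$ and $j=\min J$.
\begin{enumerate}
\item[\rm(a)] The projective involution $z_j\mapsto1/z_j$, $z_k\mapsto-z_k/z_j$ $(k\in J')$ induces, for a suitable base path, an automorphism of $\Pi_J$ that takes $(g,\ell_j)$ to $(g,\lambda_J^{-1})$. In particular, $\lambda_J^{-1}$ is a meridian of the hyperplane at infinity.
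\item[\rm(b)] In $H_J$, the orbit of the circle action $(t,z)\mapsto(e^{i\phi}t,e^{i\phi}z)$ represents $\kappa_J=\lambda_J^m$. The group $H_J$ is the quotient of $\Pi_J$ obtained by making $\kappa_J$ central.
\end{enumerate}
\end{lemma}

\pf We use induction on $|J|$. In $H_\emptyset$ the orbit represents $g=\kappa_\emptyset$.

(a) The involution preserves the hyperplane $\sum z_k=1$. It exchanges $\Omega$ with the chamber $\Omega'=\{|z_j|>1+\sum_{k\in J'}|z_k|\}$.

In the $y$-space, take a line through the origin with positive direction very close to the $j$-th axis. A small circle around the origin on this line is $\ell_J$. The line meets $R$ in a cluster of points near $y_j=1$, where we have the local model (\ref{front}) for $J'$. Along a loop around the cluster, $t$ turns once and the $z_k$, $k\in J'$, do not turn. So this loop is $\kappa_{J'}\ell_{J'}^{-m}=\Delta_{J'}$. Thus $\lambda_J$ is a large circle in $\Omega'$, reached by passing the cluster on one side, and the large circle is the image of $\ell_j^{-1}$ under the involution.

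We can pass on that side by half a turn of the circle action on the local model. The half turn carries the meridian $g$ to the meridian reached from $\Omega'$ through points with $t<0$ and $z_k<0$ for $k\in J'$. This is the image of $g$ under the involution.

(b) The map $(t,z)\mapsto(t,z/t)$ shows that the part $t\ne0$ of the model (\ref{front}) has group $\langle\kappa\rangle\times\Pi_J$, where $\kappa$ is the orbit. By (a), a meridian of $t=0$ is $\kappa\lambda_J^{-m}$, and $H_J$ is obtained by killing it. Finally, $\Delta_{J'}$ commutes with the $\ell_k$, $k\in J'$, because $\kappa_{J'}$ does. This gives $\lambda_J^m=\Delta_J\ell_J^m$ in $\Pi_J$. \quad$\Box$

\medskip
Now let $k\ne l$ and $J=I\setminus\{k,l\}$. At a general point of a line in property (3), the arrangement is again of the form (\ref{front}), so the local group is $H_J$. The next lemma rests on the fact that a line maps two-to-one onto its amoeba, as in the theory of Harnack curves \cite{mik}.

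\begin{lemma}\label{node}
Let $x=x_{a,b}$ and $w=ae_k-be_l$.
\begin{enumerate}
\item[\rm(a)] The local group at $x$ is the amalgam over $\ZZ^J$ of the groups $H_J$ of the two lines, divided by the relations that the two copies of $K_J$ commute.
\item[\rm(b)] For a suitable common base path, the two copies map onto $K_J$ and $\ell^wK_J\ell^{-w}$. The homotopies that show this can be taken arbitrarily close to a compact subset of the coordinate plane, on which $|z_k|$ and $|z_l|$ are smaller than at $x$.
\end{enumerate}
\end{lemma}

\pf (a) Near $x$ we have two models (\ref{front}), with independent variables $t_1,t_2$ and the same variables $z_j$, $j\in J$. Pass to the coordinates $\log z_j$, and apply the Zariski--van Kampen method to the projection that forgets $t_1,t_2$. The group of the general fiber is a product of two free groups, and the monodromy acts on each factor as it does for a single model. So the total space has group $K_J\times K_J$, which proves (a).

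(b) Let $\alpha,\beta$ be as in (3). For $0\le s\le1$, consider the moduli
$$|z_k|=\frac{\sin s\beta}{\sin s(\alpha+\beta)},\qquad|z_l|=\frac{\sin s\alpha}{\sin s(\alpha+\beta)} .$$
They add up to $1$ at $s=0$. They increase strictly with $s$, because $u\cot u$ decreases on $(0,\pi)$. With arguments $s(\alpha,-\beta)$, respectively $(2-s)(\alpha,-\beta)$, they define two paths that end at $x$, one on each line. The first starts on the simplex, and the second on its translate by $\ell^w$.

Let $\eta>0$ be small. Consider the rectangle of points with these moduli and with arguments
$$\sigma(\alpha,-\beta)+(\eta,\eta),\qquad0\le\sigma\le2,\quad0\le s\le s_0,$$
where $s_0<1$ is close to $1$. The points of the lines with the given moduli have arguments in $\frac{2\pi}m\ZZ^2\pm s(\alpha,-\beta)$, so they satisfy $b\arg z_k+a\arg z_l\in\frac{2\pi}m\ZZ$. On the rectangle this quantity equals $(a+b)\eta$. Hence the rectangle misses all the lines. It misses $\cA$ once we give the $z_j$, $j\in J$, very small positive values.

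The rectangle runs alongside both paths, and its side $s=0$ can be pushed into $\Omega$. We choose all base paths in it. The subgroup $K_J$ of the local group is then constant along each of the two paths. This remains true when a path goes through an earlier crossing point, since by (a) the subgroup is normal in the local group there. Comparing $s=0$ with $s=s_0$ gives (b). \quad$\Box$

\medskip
We also need the following standard consequence of stratified Morse theory \cite[Part III]{gm}; compare \cite{ab}.

\begin{quote}
$(*)$ \ Let $V\subset V'$ be non-empty convex open sets. If every flat of codimension at most $q$ that meets $V'$ also meets $V$, then the pair $(V'\setminus\cA,\,V\setminus\cA)$ is $q$-connected.
\end{quote}
Indeed, a general strictly convex function has at most one critical point on each flat, and passing it attaches cells whose dimension is the codimension of the flat.

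\medskip
\noindent{\bf Proof of Theorem \ref{pi}.}\quad
Let $\Gamma$ be the group with the stated presentation. Put
$$h(z)=\sum\omega_j|z_j|,\qquad0<\omega_1\ll\omega_2\ll\dots\ll\omega_r,\qquad V_c=\{h<c\}.$$
In reduced echelon form, the equations of a flat $F$ express each pivot variable as an affine function of later non-pivot variables. So $h$ has a unique minimum $x_F$ on $F$, namely the only point of $F$ at which all non-pivot variables vanish. The number of pivots is the codimension of $F$. We prove the following claim by induction on $r$.

\begin{quote}
For every $c>0$, the group $\pi(V_c)$ is generated by the $\ell_j$ and, if $c>\omega_1$, by $g$. There is a homomorphism $\pi(V_c)\to\Gamma$ that preserves these names, and for large $c$ it is an isomorphism.
\end{quote}
By $(*)$ we have $\pi(V_c)=\Pi$ for large $c$, so the claim implies the theorem. The case $r=1$ is clear.

Let $J\subsetneq I$. By induction and Lemma \ref{cone}(b), the group $H_J$ is generated by $g$ and the $\ell_j$, $j\in J$, and it maps to $\Gamma$ preserving names. In particular, $K_J$ is generated by the $g_p$, $p\in\ZZ^J$. By Lemmas \ref{cone} and \ref{node}, the relations (A), (B) and (C) hold in $\Pi$. So it suffices to prove generation and to construct the homomorphism.

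For $c\le\omega_1$ we have $V_c\subset\Omega$, and there is nothing to prove. By $(*)$, the group can change only when $c$ passes a value $h(x_F)$. Let $c$ be such a value.

Let $z$ be a point that is not the minimum of any flat, and let $F$ be the smallest flat through it (possibly $\CC^r$). The constant vector $x_F-z$ is tangent to all hyperplanes through $z$. By convexity it decreases $h$ near $z$. A partition of unity now gives a $\mu_m^r$-invariant flow that preserves $\cA$ and $V_c$, is the identity near each minimum $x$ with $h(x)=c$, and pushes $V_{c+\varepsilon}$ into the union of $V_c$ and the balls $W_x$. By van Kampen's theorem, $\pi(V_{c+\varepsilon})$ is obtained from $\pi(V_c)$ by amalgamating $\pi(W_x)$ along $\pi(W_x\cap V_c)$, for one such $x$ in each orbit. There are three cases.

\smallskip
{\em Case 1: $x$ is not the minimum of any flat of codimension at most two.} Every such flat through $x$ then meets $W_x\cap V_c$. By $(*)$, the group does not change.

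\smallskip
{\em Case 2: $x$ has a single non-zero coordinate.} We may assume that $x=e_k$, so $c=\omega_k$ and $\pi(W_x)=H_J$ with $J=I\setminus\{k\}$. If $k=1$, then $\pi(W_x\cap V_c)$ is generated by the $\ell_j$, $j\in J$. Let $k>1$, and slice $W_x\cap V_c$ by $z_k=1-t$, with $t>0$ small. The slice is a rescaled copy of the set $V_{\omega_k}$ in the variables $J$. It meets every hyperplane through $x$, because $\omega_k>\omega_1$. Apply $(*)$ to a thin neighborhood of the slice, and use induction. It follows that $\pi(W_x\cap V_c)$ is generated by $g$ and the $\ell_j$, $j\in J$.

For every $k$, then, the homomorphisms from $\pi(V_c)$ and $H_J$ to $\Gamma$ agree on $\pi(W_x\cap V_c)$. So they glue, and the amalgam has the required generators.

\smallskip
{\em Case 3: otherwise.} Then $x$ has exactly two non-zero coordinates $z_k,z_l$, and it is the only point of some flat in their plane. So we may assume that $x=x_{a,b}$. Take a segment in $W_x\cap V_c$ that joins the two lines through $x$, and apply $(*)$ to a thin neighborhood of it. This shows that $\pi(W_x\cap V_c)$ is generated by the local groups of the two lines. By Lemma \ref{node}(a), the amalgamation adds no generator, and only makes the two copies of $K_J$ commute. The homotopies of Lemma \ref{node}(b) lie in $V_c$. So these copies are generated in $\pi(V_c)$ by the $g_p$ with $(p_k,p_l)=(0,0)$ and $(a,-b)$, respectively. Their images commute in $\Gamma$ by (C). \quad$\Box$

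\medskip
We now pass to the covering $y_j=c_j^n$ and fill in the $r+1$ coordinate hyperplanes of $\PP^r$. By Lemma \ref{cone}(a), their meridians are $\ell_1^n,\dots,\ell_r^n$ and $\lambda^{-n}$. Therefore
\begin{equation}\label{kummer}
\pi_1(\PP^r\setminus\tilde C_{m,n})=\ker\Big(\Pi/\langle\!\langle\ell_1^n,\dots,\ell_r^n,\lambda^n\rangle\!\rangle\longrightarrow(\ZZ/n\ZZ)^r\Big).
\end{equation}
This group is generated by the $g_p$, $p\in(\ZZ/n\ZZ)^r$. For $r=m=2$, formula (\ref{kummer}) is the main theorem of \cite{cog}.

\section{A deformation of the Fermat hypersurface}\label{sec-def}

From now on $m=n-1$ and $G_0=\pi_1(\check\PP^r\setminus X_0^*)$. By property (1), the group $G_0$ is given by (\ref{kummer}). Let $\cB$ be a small ball around $X_0$ in the space of hypersurfaces of degree $n$, invariant under the symmetries of $X_0$. Put
$$\cU=\{(X,H)\in\cB\times\check\PP^r\mid H\notin X^*\}.$$

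\begin{lemma}\label{family}
For general $X\in\cB$, the map $G\to\pi_1(\cU)$ is an isomorphism. The resulting map $G_0\to G$ is onto, and its kernel is invariant under the symmetries of $X_0$.
\end{lemma}

\pf All the $X^*$ have the same degree, so a general line $L$ is transverse to all of them. The group $\pi_1(L\setminus X^*)$ is constant over $\cB$, and it maps onto the group of every fiber of $\cU\to\cB$.

Over the complement $\cB'$ of a suitable divisor, $\cU$ is a fiber bundle with a constant section. By the previous remark, the monodromy acts trivially on $G$. So this bundle has group $G\times\pi_1(\cB')$. The meridians of the divisors removed from $\cU$ can be taken in the section, and they normally generate $\pi_1(\cB')$. Hence $\pi_1(\cU)=G$. Surjectivity follows by using $L$ again, and invariance holds because the symmetries act on $\cU$. \quad$\Box$

\medskip
Let $H$ be a general point of $X_0^*\cap\{c_k=0\}$. The section $X_0\cap H$ has a single singular point, of type $A_{n-1}$. Up to symmetry and conjugation, the local group of $X_0^*$ at $H$ is generated by the $g_{ie_k}$, $i\in\ZZ/n\ZZ$. The versal deformation of $A_{n-1}$ maps this group to the braid group $B_n$.

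\begin{lemma}\label{polygon}
The images of the $g_{ie_k}$ in $B_n$ are the half twists on the consecutive sides of a regular $n$-gon.
\end{lemma}

\pf We work near the face $z_k=0$ of the simplex, with $t$ as in (\ref{front}), $c=c_k$ and $x=x_k/x_0$. After splitting off a non-degenerate quadratic form in the other variables, the sections have the equation
$$x^n+(1-cx)^n(1-t)^{-m}-1=x^n-ncx+mt+\cdots=0 .$$
The omitted terms have higher weight when $x,c,t$ have weights $1,m,n$, so we may discard them. For $t>0$ and $c=0$, the roots form a regular $n$-gon. As $c$ grows through positive values, no root lies on the rays $\arg x=\pm2\pi/n$. So the two roots between these rays are the ones that collide, at a positive real point. Finally, multiplying $c$ by $e^{2\pi i/n}$ rotates the roots by $-2\pi/n$. \quad$\Box$

\medskip
Let $A$ be the group presented in Theorem \ref{main}. Its relations are invariant under translation of the indices. So we can form $\hat A=A\rtimes(\ZZ/n\ZZ)^r$, and we write $\ell_j$ for the generators of the second factor. Both in $\hat A$ and in the quotient of $\Pi$ in (\ref{kummer}) we have $\lambda^a=D_0^{(a)}\ell^{a\one}$. Thus (R3) and (R4) for $p=0$ read
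\begin{equation}\label{infinity}
\lambda^n=1,\qquad[\,g,\lambda^ag\lambda^{-a}\,]=1\quad(2\le a\le n-2).
\end{equation}
We prove Theorem \ref{main} in three steps.

\medskip
\noindent{\bf Step 1. The relations hold in $G$.}\quad
By Lemma \ref{family}, we may take $p=0$. Relation (R1) follows from (B) with $J=\{k\}$, and (R3) follows from (\ref{kummer}). The involution of Lemma \ref{cone}(a) for $J=I$ lifts to a symmetry of $X_0$. It reduces (R4) to the case $q=-ae_1$ of (R2).

It remains to prove (R2), so let $q\notin\{0,1\}^r+\ZZ\one$. Suppose first that $n\ge4$. Then $q_k-q_l\not\equiv0,\pm1$ for some $k,l$. If $q_k$ and $q_l$ are both non-zero modulo $n$, we may assume $1\le q_k<q_l\le n-1$. Then (C) applies with $a=q_k$ and $b=n-q_l$.

Otherwise we may assume $(q_k,q_l)=(a,0)$ with $2\le a\le n-2$. Let $J=I\setminus\{k,l\}$. Consider the hypersurfaces of $\cB$ of the form
$$f(x_0,x_k,x_l)=\sum_{j\in J}x_j^n .$$
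The hyperplanes with $c_j=0$ for $j\in J$ correspond to the lines $c'\cdot x'=0$ in the plane with coordinates $x'=(x_0,x_k,x_l)$. Let ${\cal D}$ be the set of pairs $(f,c')$ for which the line is tangent to the curve $f=0$. The hyperplane $c'\cdot x'=\sum_Jc_jx_j$ is tangent to the hypersurface when the equations
$$\nabla f(x')=nc',\qquad x_j^m=c_j,\qquad f(x')=\sum_{j\in J}x_j^n$$
have a solution. Near a simple tangency the first equation can be solved for $x'$, and $t=f(x')$ is a local equation for the corresponding branch of ${\cal D}$. So each simple tangency contributes a model (\ref{front}), with $z_j^m=c_j^n$. As in Lemma \ref{node}, its local group is constant along that branch of ${\cal D}$, and the local groups of two branches commute where the branches cross normally.

Now look near the Fermat curve and its hyperflex line $c_k=0$, $c_l=1$. There the pairs $(f,c')$ give a versal deformation of $A_{n-1}$, with discriminant ${\cal D}$. By Lemma \ref{polygon}, the paths that define $g_0$ and $g_{ae_k}$ collapse two disjoint sides of the polygon. Both sides can be collapsed at once. So we can deform the two paths, with their ends moving in the smooth part of ${\cal D}$, until they coincide up to a neighborhood of a normal crossing point. It follows that the images of $K_J$ and $\ell_k^aK_J\ell_k^{-a}$ commute in $\pi_1(\cU)=G$. They contain $g_0$ and $g_q$, respectively.

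Finally, let $n=3$. Then $(q_j,q_k,q_l)=(0,1,-1)$ for some $j,k,l$. Put $t=1-z_j$, and repeat the proof of Lemma \ref{node}(b) with $\alpha=\beta=\pi/2$, using
$$|z_k|=|z_l|=\varepsilon,\qquad t=2\varepsilon\cos(s\pi/2).$$
The two paths end at a point where the planes $t=\pm(z_k+z_l)$ cross transversely, and the same rectangle avoids $\cA$. So $g_0$ commutes with $g_q$.

\medskip
\noindent{\bf Step 2. There is a homomorphism $\rho:G_0\to A$ with $\rho(g_p)=g_p$.}\quad
By Theorem \ref{pi} and (\ref{kummer}), we must check (B) and (C) in $\hat A$. Relation (C) is a case of (R2), because $2\le a+b\le n-2$.

For (B), fix $\emptyset\ne J\subsetneq I$, and write $\one_J=\sum_{j\in J}e_j$. A {\em box} is a translate of $Q=\{0,\dots,m-1\}^J$ in $\ZZ^J$. We order $\ZZ^J$ coordinatewise. If two points of a box are incomparable, their difference has coordinates $a$ and $-b$ with $1\le a,b\le n-2$. It also has a coordinate $0$, because $J\ne I$. These three values do not lie in two consecutive classes modulo $n$. So (R2) gives:
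\begin{equation}\label{box}
\mbox{generators at incomparable points of a box commute.}
\end{equation}
Hence, for a subset $S$ of a box, the product $[S]$ of the $g_p$, $p\in S$, is the same for all linear extensions of the order.

In a lexicographic order with the coordinate $j$ last, the rows in direction $j$ are consecutive blocks of factors. By (R1), any full row can be shifted by $e_j$. So $[Q]=[Q+e_j]$, that is, $\Delta_J$ commutes with $\ell_j$. Shifting all rows but one gives
$$[Q\setminus\{0\}]=[(Q+e_j)\setminus\{me_j\}].$$
Repeating this in each direction gives $[Q\setminus\{0\}]=[(Q+\one_J)\setminus\{m\one_J\}]$. In other words,
\begin{equation}\label{slide}
\Delta_J^{-1}\,g\,\Delta_J=g_{m\one_J}.
\end{equation}
So $\kappa_J$ commutes with $g$, and (B) holds.

\medskip
\noindent{\bf Step 3. The homomorphism $\rho$ factors through $G$.}\quad
Take a general plane $P\subset\check\PP^r$, and then a general $X$ very close to $X_0$. By \cite{zar:hyp}, the groups $G_0$ and $G$ can be computed in $P$. The curve $P\cap X^*$ is isotopic to $P\cap X_0^*$ outside small balls $W$ around the singular points of the latter. By van Kampen's theorem, it is enough to show that the restriction of $\rho$ to each $\pi_1(W\setminus X_0^*)$ factors through $\pi_1(W\setminus X^*)$.

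\smallskip
{\em Points on a coordinate hyperplane.} Here the map to $B_n$ factors through $\pi_1(W\setminus X^*)$, so it suffices to factor $\rho$ through $B_n$. Let $h_i$, $i\in\ZZ/n\ZZ$, be the images in $A$ of the local generators. Up to conjugation in $\hat A$, they are the $g_{ie_k}$ or, at infinity, the $\lambda^{-i}g\lambda^i$.

The product $\delta=h_ih_{i+1}\cdots h_{i+n-2}$ does not depend on $i$, since this holds in the local group. By (R2) or (\ref{infinity}), the element $h_i$ commutes with $h_{i+2},\dots,h_{i+n-2}$. Therefore
$$h_{i+1}=\delta h_i\delta^{-1}=h_ih_{i+1}h_ih_{i+1}^{-1}h_i^{-1}.$$
So $h_0,\dots,h_{n-2}$ satisfy Artin's relations. The corresponding elements generate the local group, and Lemma \ref{polygon} gives the factorization.

\smallskip
{\em Points of the torus.} The Hessian of $X_0$ does not vanish on the torus. So the hyperplane section has only ordinary double points, and each of them gives a smooth branch of $X^*$ for every $X$ near $X_0$. Thus the abelianization of the local group factors through $\pi_1(W\setminus X^*)$. It suffices to show that the local group has abelian image in $A$.

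This is clear if there are two branches. Otherwise we are on a flat as in property (2). In the model (\ref{front}) this flat is $t=\sum_Jz_j=0$, which lies at infinity for $z/t$. By Lemma \ref{cone}, its local group is conjugate into $\langle g,\lambda_J\rangle\cap K_J$. The latter group is generated by the $\lambda_J^ag\lambda_J^{-a}$, and $\lambda_J^m$ commutes with $g$. So we must show that $g$ commutes with $\lambda_J^ag\lambda_J^{-a}$ in $\hat A$ for $1\le a\le m-1$.

Write the points of $\ZZ^J$ as $(i,v)$ with $v\in\ZZ^{J'}$, and let $Q'=\{1,\dots,m\}^{J'}$. Put
$$E_i=[\{i\}\times Q'],\qquad u_i=g_{(i,\,m\one_{J'})}.$$
By Step 2, the product $E_i$ does not change when $Q'$ is translated. Hence $\lambda_J^a=E\ell_J^a$, where $E=E_0\cdots E_{a-1}$. So we must show that $E^{-1}gE$ commutes with $g_{a\one_J}$.

By (\ref{slide}) for $J'$, we have $E_0^{-1}gE_0=u_0$. Now apply (\ref{box}) to the box $\{0,\dots,m-1\}\times Q'$. Every factor of $E_i$ other than $u_i$ commutes with $u_0,\dots,u_{i-1}$. Hence $E^{-1}gE$ is a word in $u_0,\dots,u_{a-1}$. Each of these $u_i$ commutes with $g_{a\one_J}$, again by (\ref{box}), because $i<a<m$ and $J'\ne\emptyset$.

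\medskip
Steps 1 and 3 give homomorphisms $A\to G$ and $G\to A$ that preserve the generators $g_p$. This proves Theorem \ref{main}. \quad$\Box$

\section{Generators and Alexander polynomial}\label{sec-alex}

\noindent{\bf Proof of Theorem \ref{gens}(a).}\quad
By (R1), the $m^r$ meridians $g_p$ with $p\in\{0,\dots,m-1\}^r$ generate $G$.

For the lower bounds, let $G$ act on $M=H_{r-1}(X,X\cap H;\QQ)$. This space has dimension $m^r$, the middle Betti number of the affine hypersurface $X\setminus H$. The image $\partial M$ of the boundary map is the vanishing homology of $X\cap H$. It has dimension
$$b=\frac{m^r+(-1)^rm}n,\qquad0<b\le m^{r-1},$$
and its intersection form is non-degenerate. By Picard--Lefschetz theory \cite{lam}, the thimbles span $M$, and a meridian with thimble $\tau$ acts by
$$v\mapsto v\pm\langle\partial v,\partial\tau\rangle\,\tau .$$
The vanishing cycles $\partial\tau$ are conjugate up to sign, so none of them is zero. Thus $(\gamma-1)M=\QQ\tau$ for a meridian $\gamma$, and the spaces $(\gamma-1)M$, $\gamma\in G$, span $M$.

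If $\gamma_1,\dots,\gamma_s$ generate $G$, it follows that $M=\sum(\gamma_i-1)M$. When the $\gamma_i$ are meridians, this gives $s\ge m^r$. In general, $G$ acts trivially on $\ker\partial$, which is the image of $H_{r-1}(X;\QQ)$. So each summand has dimension at most $b$, and $s\ge m$. \quad$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{gens}(b).}\quad
The Alexander polynomial is the characteristic polynomial of the action $t$ of a meridian on $(G'/G'')\otimes\QQ$. The group $G/G'$ is finite cyclic and generated by a meridian. So $G'/G''$ is finitely generated, and $t-1$ is onto on it, hence injective. It follows that two commuting meridians are equal in $G/G''$. By (R2), the class of $g_p$ in $G/G''$ depends only on $p$ modulo the subgroup $S$ generated by the vectors outside $\{0,1\}^r+\ZZ\one$.

Each $e_k$ is a difference of two such vectors in the following cases, where $i,j,k$ are distinct:
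$$\begin{array}{ll}
3e_k\ \mbox{ and }\ 2e_k&\mbox{if }n\ge5,\\
2e_j+e_k\ \mbox{ and }\ 2e_j&\mbox{if }n=4,\ r\ge3,\\
e_i-e_j+e_k\ \mbox{ and }\ e_i-e_j&\mbox{if }n=3,\ r\ge4.
\end{array}$$
In these cases $G/G''$ is cyclic, so $G'=G''$.

If $(n,r)$ is $(3,3)$ or $(4,2)$, then $S$ contains all the $e_i-e_j$. So $G/G''$ is generated by the $g_{ie_1}$, and it is a quotient of $B_n$. Hence the Alexander polynomial divides $t^2-t+1$. On the other hand, a smooth section determines a curve of genus one: a plane cubic, or the double cover of a line branched at four points. The monodromy of these curves maps $G$ onto $PSL_2(\ZZ)$, as one sees already from the local group at a cusp of $X^*$. The commutator subgroup of $PSL_2(\ZZ)$ is free of rank two, so the polynomial is exactly $t^2-t+1$.

The case $(3,2)$ is the sextic with nine cusps, whose polynomial is $(t^2-t+1)^3$; see \cite{cog}. \quad$\Box$

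\end{document}
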